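# Sample complexity of random forests for pure interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random forests choose each split by examining one variable at a time, and are therefore expected to struggle with interactions that leave no marginal trace. With $p$ binary covariates, such interactions are known to cost $\exp(\Omega(p))$ observations. The continuous case has remained open, because the CART criterion then produces very unbalanced trees whose depth is hard to control. We prove that, for uniform covariates and a binary response, forests need a stretched-exponential number of observations to learn a pure interaction, however they are tuned. We also prove that the exponential bound of the binary case is false for continuous covariates: for the XOR function, the critical sample size is $\exp(p^{1/2+o(1)})$. The improvement is due to the preference of CART for cuts near the edges of a cell.

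## 1. Introduction

The random forests of Breiman (2001) average decision trees grown with the CART criterion [Breiman et al. (1984)]. They are routinely applied to data with many irrelevant variables, and part of their appeal is that interactions need not be specified in advance. Experiments call for some caution on this point. When the interacting variables have no marginal effect, forests often miss them [Wright, Ziegler and König (2016), Blum et al. (2024)]. The standard example is the XOR function, in which the response is the product of the signs of two centered covariates.

Most of the theory avoids this situation. Scornet, Biau and Vert (2015) proved consistency for additive models. Their idea was to compare empirical cuts with the cuts of a theoretical criterion, and to show that the regression function varies little within a cell even if the cell is not small. High-dimensional guarantees have since been obtained under additivity [Klusowski and Tian (2024)], submodularity [Syrgkanis and Zampetakis (2020)] and sufficient impurity decrease [Chi et al. (2022), Mazumder and Wang (2023)]. All these conditions exclude XOR. The work closest to ours is that of Tan, Klusowski and Balasubramanian (2024). For $p$ uniform *binary* covariates, they show that greedy trees and forests need $\exp(\Omega(p))$ observations whenever the regression function lacks the merged-staircase property of Abbe, Boix-Adserà and Misiakiewicz (2022). To our knowledge, neither a lower bound of this kind nor a matching upper bound is available for continuous covariates.

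The obstacle is the shape of the trees. A split on a binary variable halves the cell, so a typical path involves $O(\log n)$ variables, and by symmetry it is unlikely to involve a given one. On a continuous variable carrying no signal, CART tends to cut very close to an edge [Breiman et al. (1984), Cattaneo, Klusowski and Tian (2022)], and the only obvious bound on the length of a path is $n$. Ishwaran (2015) argued that these end cuts are useful, since they leave the tree enough data to recover from a bad split.

In this article we determine how much they help. We show that forests cannot learn a pure interaction from polynomially many observations, and that for XOR they fail as long as $\log n\le p^{1/2-\varepsilon}$. We then show that a single CART tree is consistent for XOR when $p^{1/2+\varepsilon}\le\log n\le p$. For the second result we carry the approach of Scornet, Biau and Vert (2015) over to a model in which the theoretical criterion vanishes at the root. End cuts made on noise perturb the cell enough for that criterion to take over, and the variation of the regression function then disappears within two cuts.

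Section 2 describes the algorithm, Section 3 states the results and Section 4 explains the mechanism behind them. All proofs are in Section 5.

## 2. Random forests

We observe $n$ independent copies $(\mathbf X_i,Y_i)$ of a pair $(\mathbf X,Y)$, where $\mathbf X=(\mathbf X^{(1)},\dots,\mathbf X^{(p)})$ is uniform on $[0,1]^p$ and $Y\in\{-1,1\}$. The regression function $m(\mathbf x)=\mathbb E[Y|\mathbf X=\mathbf x]$ is a fixed function of the first $s$ coordinates. Limits are taken as $p\to\infty$, and $n$ and all tuning parameters may depend on $p$.

A forest has four parameters: the number of trees $M$, the subsample size $a_n\le n$, the number of candidate directions $m_{\rm try}\le p$ and the minimum leaf size $\ell\ge1$. Each tree is grown as follows.

1. Draw $a_n$ observations without replacement, and start from the cell $[0,1]^p$.
2. In each cell containing at least $2\ell$ of these observations, draw $m_{\rm try}$ coordinates uniformly without replacement. Perform the best admissible cut along these coordinates, and repeat in the two children.
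3. In each leaf, predict the average response.

The estimate $m_n$ is the average of the $M$ trees. CART itself is the case $M=1$, $a_n=n$, $m_{\rm try}=p$.

A cut is placed midway between two consecutive observations of the cell. It is *admissible* if each child receives at least $\ell$ observations. Writing $N(A)$ for the number of observations in $A$ and $\bar Y_A$ for their average response, the *score* of a cut of $A$ into $B$ and $B'$ is
$$S=\sqrt{\frac{N(B)N(B')}{N(A)}}\;|\bar Y_B-\bar Y_{B'}|.$$
Its square is the decrease in the sum of squares, which is proportional to the decrease in Gini impurity. The best cut is the one with the largest score. Ties are broken by a uniformly random ordering of the coordinates, drawn afresh in each cell, and then by taking the leftmost cut.

By *pruning* we mean replacing each tree by a subtree with the same root, chosen in any data-dependent way. This covers depth limits, early stopping and cost-complexity pruning.

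## 3. Main results

Our first assumption says that some variables are invisible when examined one at a time.

**(H1)** *The set $\{1,\dots,s\}$ is partitioned into visible coordinates $\mathcal V$ and hidden coordinates $\mathcal H$. The function $m_0(\mathbf X)=\mathbb E[Y|\mathbf X^{(\mathcal V)}]$ satisfies $\beta:=\|m_0\|_\infty<1$, and*
$$\mathbb E[Y|\mathbf X^{(\mathcal V)},\mathbf X^{(j)}]=m_0(\mathbf X)\qquad\text{for every }j\in\mathcal H .$$

To relate this to the binary theory, let $m=\sum_U m_U$ be the functional ANOVA decomposition. Start from $\mathcal V=\varnothing$, and add $U$ to $\mathcal V$ whenever $m_U\ne0$ and $U\setminus\mathcal V$ is a singleton. When this process stops, the displayed identity holds, and $m\neq m_0$ exactly when the merged-staircase property fails. The condition $\beta<1$ holds, for instance, if $\|m\|_\infty<1$, or if $\mathcal V=\varnothing$ and $Y$ is not constant.

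**Theorem 1.** *Under (H1), let $\kappa=1$ if $\ell/\log p\to\infty$, and $\kappa=1-\beta^2$ otherwise. Suppose that $\log a_n\le p^{\kappa/2-\varepsilon}$ for some $\varepsilon>0$. Then, whatever $M$, $m_{\rm try}$ and the pruning rule,*
$$\liminf_{p\to\infty}\mathbb E[m_n(\mathbf X)-m(\mathbf X)]^2\ \ge\ \mathbb E[m_0(\mathbf X)-m(\mathbf X)]^2 .$$

Thus the forest recovers nothing of the hidden part of $m$. The reason is that it almost never cuts along a hidden coordinate. Let $A_n(\mathbf X)$ be the leaf containing $\mathbf X$ in one unpruned tree.

**Proposition 1.** *Under the conditions of Theorem 1, the probability that some ancestor of $A_n(\mathbf X)$ is cut along a coordinate of $\mathcal H$ tends to zero.*

In view of the binary case, one might suspect that the exponent $1/2$ is an artifact of the proof. The XOR model shows that it is not. Let $\chi(u)=-1$ for $u<1/2$ and $\chi(u)=1$ otherwise.

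**(H2)** *For some $\mu\in(0,1]$, $m(\mathbf x)=\mu\,\chi(\mathbf x^{(1)})\chi(\mathbf x^{(2)})$.*

**Theorem 2.** *Under (H2), consider unpruned trees with $m_{\rm try}=p$ and $\ell=\lceil a_n^{1/4}\rceil$. Suppose that $p^{1/2+\varepsilon}\le\log a_n\le p$ for some $\varepsilon>0$. Then, whatever $M\geq1$,*
$$\lim_{p\to\infty}\mathbb E[m_n(\mathbf X)-m(\mathbf X)]^2=0 .$$

The noiseless case $\mu=1$ is included, and the restriction $\log a_n\le p$ can always be met by subsampling. Since (H2) implies (H1) with $m_0=0$ and $\kappa=1$, the two theorems match.

**Corollary 1.** *Under (H2), let $n^\star(p)$ be the smallest sample size for which some choice of the parameters and of the pruning rule gives a risk of at most $\mu^2/2$. Then*
$$n^\star(p)=\exp\big(p^{1/2+o(1)}\big).$$

## 4. Discussion

In the regime of Theorem 2, a typical leaf has volume at least $1/a_n\ge e^{-p}$, so one of its sides has length at least $1/e$. Consistency therefore cannot come from shrinking diameters. Following Scornet, Biau and Vert (2015), we control the variation of $m$ within a cell. As $m$ is discontinuous, we measure it by $\Delta(m,A)=\mathbb V[m(\mathbf X)|\mathbf X\in A]$.

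**Proposition 2.** *Under the conditions of Theorem 2, $\mathbb E[\Delta(m,A_n(\mathbf X))]\to0$.*

The following heuristic explains the exponent. In a cell where no signal is visible, each coordinate offers about $\log n$ nearly independent Gaussian scores, one for each dyadic distance to the edge. The best central cut has a score close to $\sqrt{2\log p}$, and about $\log n$ end cuts do better. An end cut hardly changes the cell, so the tree performs all of these before the central one. Each halving of the cell thus costs about $\log n$ cuts, and a path contains about $(\log n)^2$ cuts. A hidden coordinate is reached when $(\log n)^2$ is of order $p$. Removing a strip of relative width $n^{-1/10}$ along $\mathbf X^{(1)}$ then gives $\mathbf X^{(2)}$ a marginal effect far above the noise level.

The difficulty is that all cuts use the same data. For the lower bound, we start from the coupling and symmetry argument of Tan, Klusowski and Balasubramanian (2024). In place of a depth bound, we show that a coordinate with a fair chance of being cut also has some chance of being cut near its middle. This can happen only $O(\log n)$ times along a path. For the upper bound, we show that no large recursive partition, greedy or not, has all its noise scores much above $\sqrt{2\log p}$. This statement was suggested by the slow points of Brownian motion [Kahane (1985)]. It forces the tree through many cells in which the winning score is low, and each of them gives the hidden coordinates a new chance.

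End cuts are essential here. If each child is required to receive a fixed fraction of the observations, a path has $O(\log n)$ cuts. The symmetry argument that opens Section 5.2 then gives the conclusion of Theorem 1 whenever $\log n=o(p)$. Balancing the splits therefore raises the sample size needed for XOR from $\exp(p^{1/2+o(1)})$ to $\exp(\Omega(p))$.

Our results concern binary responses, independent covariates and subsampling rather than the bootstrap. The lower bound covers every model satisfying (H1) and every $m_{\rm try}$. The matching upper bound is proved for XOR with $m_{\rm try}=p$, and we do not know whether it extends to interactions of higher order.

## 5. Proof of Theorems 1 and 2

### 5.1. Notation

Both propositions concern a single tree, so we write $n$ for $a_n$. We assume that $p$ is large. The letters $c,C$ denote positive constants that do not depend on $p$ or on the tuning parameters.

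A *box* is a product of half-open intervals. For a box $B$, we write $|B|$ for its volume, $m_B$ for the mean of $m$ on $B$, and $\Sigma(B)=\sum_{\mathbf X_i\in B}Y_i$. The child of smaller volume created by a cut is its *slab*. The *path* of $\mathbf X$ is the sequence of cells containing $\mathbf X$.

We use two classical inequalities for a sum $W$ of independent centered variables bounded by $\Gamma$, with $\mathbb V[W]=v$. Bernstein's inequality states that $\mathbb P[W>\sqrt{2vy}+\Gamma y/3]\le e^{-y}$ [Boucheron, Lugosi and Massart (2013), Chapter 2]. Kolmogorov's converse inequality [Ledoux and Talagrand (1991), Lemma 8.1] states that, if $x\to\infty$ and $x\Gamma/\sqrt v\to0$, then
$$\mathbb P[W>x\sqrt v]\ge e^{-(1+o(1))x^2/2}.\tag{1}$$

### 5.2. Proof of Proposition 1

We may assume that $\varepsilon<\kappa/2$, so that $\Lambda:=\log(np)\le 2p^{\kappa/2-\varepsilon}$.

**Symmetry.** Fix $j\in\mathcal H$ and let $\mathcal I=\{j\}\cup\{s+1,\dots,p\}$. Since $Y$ is binary, (H1) implies that $\mathbf X^{(\mathcal I)}$ is independent of $(Y,\mathbf X^{(\mathcal V)})$.

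Let $P$ be the path of $\mathbf X$ when candidate directions in $\mathcal H\setminus\{j\}$ are ignored, and $Q$ its path when all those in $\mathcal H$ are ignored. At each depth, these paths use the same candidates and tie-breaking order as the true path. They stop when no admissible cut is available.

If the first hidden coordinate cut by the true path is $j$, then $P$ also cuts $j$. So we must show that $\mathbb P[P\text{ cuts }j]\to0$. The law of $P$ is invariant under permutations of $\mathcal I$. It therefore suffices to prove that, with probability tending to one, $P$ cuts $o(p)$ distinct coordinates.

**A maximal inequality.** Let $f_A$ be the proportion of positive responses in $A$, and let $\mathrm{kl}$ be the Bernoulli relative entropy. For a cut of $A$ into $B$ and $B'$, put
$$G=N(B)\,\mathrm{kl}(f_B,f_A)+N(B')\,\mathrm{kl}(f_{B'},f_A).$$
The next lemma is proved in Section 5.6.

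**Lemma 1.** *For each $\alpha\in(0,1)$ there are $\delta,C>0$ with the following property. Fix the responses, and let $U_1,\dots,U_n$ be independent and uniform on $[0,1]$. Fix a nested family of index sets, over which the number of responses of each sign is positive and varies by a factor of at most $1+\delta$. Then, with probability at least $1-C\Lambda e^{-\alpha x}$, we have $G<x$ for every split of a set of the family according to $U_i<z$, with $1/(np)\le z\le1-1/(np)$.*

Choose $\alpha\in(0,1)$, $\eta>0$ and $\zeta>0$ such that
$$\nu:=\alpha^3\kappa\ge\kappa-\varepsilon/2,\qquad 1-(\beta+\eta)^2\ge\alpha(1-\beta^2),\qquad 20\zeta\le(1-\sqrt\alpha)\,\alpha(1-\beta^2).$$
Call a cell *regular* if $|\bar Y_A|\le\beta+\eta$ and $N(A)\ge N_0:=\max(p^{1-\varepsilon/8},2\ell/\zeta)$. In such a cell, put $\sigma_A^2=1-\bar Y_A^2$ and $\tilde S=S/\sigma_A$. Every admissible cut of a regular cell satisfies
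$$G\ge\alpha\kappa\min(\tilde S^2/2,\ 2\log p).\tag{2}$$
Indeed, Pinsker's inequality gives $G\ge S^2/2$, which settles the case $\kappa=1-\beta^2$. If $\ell/\log p\to\infty$ and $G\le2\log p$, the same inequality shows that $f_B-f_A$ and $f_{B'}-f_A$ tend to zero. A Taylor expansion then gives $G=(1+o(1))\tilde S^2/2$.

**The chance of cutting $j$.** Condition on $\mathbf X$, the responses, the randomization and all covariates outside $\mathcal H$, and write $\mathbb P'$ for the conditional probability. The path $Q$ is now fixed, and the variables $U_i=\mathbf X_i^{(j)}$ are independent and uniform.

Let $A_0,A_1,\dots$ be the cells of $Q$ that precede its first irregular cell. Let $\lambda_t$ be the best value of $\tilde S$ available to $Q$ in $A_t$, or $0$ if there is none. If $j$ is not a candidate in $A_t$, set $\lambda_t=\infty$ instead. The path $P$ follows $Q$ until it cuts $j$. Once in $A_t$, it does so if some admissible cut along $j$ has $\tilde S>\lambda_t$, and only if one has $\tilde S\ge\lambda_t$.

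Put $h(\lambda)=e^{-\lambda^2/(2\alpha)}$ and $\theta=\Lambda p^{\varepsilon-1}$, so that $p^{-2}\le\theta\to0$. Define weights $\omega_t$ and levels $\lambda'_t$ by
$$\omega_t=\min(\theta,h(\lambda_t))\,\mathbf 1_{h(\lambda_t)\ge p^{-2}},\qquad h(\lambda_t')=\max(\omega_t,p^{-2}).$$
Then $\lambda'_t\le\lambda_t$ if $\omega_t<\theta$, and $\lambda_t'\ge\lambda_t$ if $\omega_t>0$.

Group the indices $t$ into blocks according to the integer parts of the logarithms, in base $1+\delta$, of the two class counts in $A_t$. Both counts are nonincreasing, so there are at most $C\Lambda$ blocks. Let $W_t$ be the sum over blocks of the largest weight seen in the block up to time $t$. Say that $Q$ is *saturated* if $W_t\ge\theta$ for some $t$, and let $t^\star$ be the first such index. Otherwise let $t^\star$ be the last index. In both cases $W_{t^\star}\le2\theta$.

Let $F$ be the event that, for some $t\le t^\star$, the cell $A_t$ has an admissible cut along $j$ with $\tilde S\ge\lambda'_t$. The probability that some $U_i$ lies within $1/(np)$ of $0$ or $1$ is at most $2/p$. By Lemma 1, inequality (2) and concavity,
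$$\mathbb P'[F]\le\frac2p+C\Lambda\sum_{\text{blocks}}\Big(\max_{t\le t^\star\text{ in the block}}\omega_t+p^{-2}\Big)^{\nu}\le\frac2p+C\Lambda^2p^{-(1-\varepsilon)\nu}\le Cp^{-\varepsilon/2}.\tag{3}$$
If $Q$ is not saturated, this bounds the probability that $P$ cuts $j$ before its first irregular cell.

**Saturation is rare.** Call a cut *balanced* if each child receives a fraction at least $\zeta/2$ of the observations. We claim that, if $Q$ is saturated,
$$\mathbb P'[P\text{ makes a balanced cut along }j]\ge c\theta.\tag{4}$$

Reveal the $U_i$ lying in the strips $[0,\zeta)$ and $(1-\zeta,1]$. Let $E$ be the event that the following two properties hold for all $t\le t^\star$.

- Each strip contains between $\zeta N(A_t)/2$ and $2\zeta N(A_t)$ observations of $A_t$.
- No admissible cut of $A_t$ along $j$ has both $\tilde S\ge\lambda_t'$ and a child whose observations all lie in one strip.

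This event is determined by what has been revealed. The sizes $N(A_t)$ are distinct and at least $N_0$, so Bernstein's inequality and (3) give $\mathbb P'[E]\ge1/2$.

Suppose that $E$ holds and that, for some $t\le t^\star$ with $\omega_t>0$, the split of $A_t$ at $U=1/2$ has $\tilde S>\lambda'_t$. This split is admissible, so $P$ first cuts $j$ at some time $t'\le t$. The cut it makes has $\tilde S\ge\lambda'_{t'}$: this is clear if $t'=t$, and follows from $\omega_{t'}<\theta$ if $t'<t$. By the second property, each child contains all the observations of one strip, so the cut is balanced.

To bound the probability of such a central split, take in each block an index $t\le t^\star$ of largest weight, discarding zero weights. Regular cells whose sizes are within a factor $1/\zeta$ of a given size meet at most $C$ blocks. Selecting greedily by weight, we obtain indices $t_1<t_2<\cdots$ with
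$$N(A_{t_{k+1}})\le\zeta N(A_{t_k}),\qquad\sum_k\omega_{t_k}\ge c\theta .$$
For $A=A_{t_k}$, the central split has $\tilde S\ge|D_k|/(\sigma_A\sqrt{N(A)})$, where
$$D_k=\sum_{\mathbf X_i\in A}\chi(U_i)(Y_i-\bar Y_A).$$
Write $D_k=D_k^0+D_k^1+D_k^2$. The three terms collect the revealed observations, the unrevealed ones outside $A_{t_{k+1}}$ and the unrevealed ones inside $A_{t_{k+1}}$, respectively. For the last index, $D_k^2=0$.

The unrevealed $\chi(U_i)$ are independent random signs. Hence the $D_k^1$ are independent, and on $E$ their variances are at least $(\sigma_A^2-20\zeta)N(A)\ge\sqrt\alpha\,\sigma_A^2N(A)$. Let $E_k$ be the event that $D_k^1$ has the sign of $D_k^0$ (positive if $D_k^0=0$) and $|D_k^1|>\lambda'_{t_k}\sigma_A\sqrt{N(A)}$. By (1), its conditional probability is at least $h(\lambda'_{t_k})=\omega_{t_k}$. So some $E_k$ occurs with probability at least $1-e^{-c\theta}$. Given the first such $k$, the variable $D_k^2$ is still symmetric, and $|D_k|\ge|D_k^1|$ with probability at least $1/2$. This proves (4).

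A path contains at most $C\Lambda$ balanced cuts. By symmetry, the unconditional probability of the event in (4) is at most $C\Lambda/p$. Therefore
$$\mathbb P[Q\text{ is saturated}]\le C\Lambda/(p\theta)=Cp^{-\varepsilon}.$$
Together with (3), this shows that $P$ cuts $j$ before its first irregular cell with probability at most $Cp^{-\varepsilon/2}$. By symmetry and Markov's inequality, with probability tending to one, $P$ cuts at most $d=\lceil p^{1-\varepsilon/4}\rceil+s$ distinct coordinates before that cell.

**The end of the path.** Given $\mathbf X$, consider the boxes $A\ni\mathbf X$ that restrict at most $d$ coordinates, all in $\mathcal V\cup\mathcal I$. In these coordinates, round the distances from $\mathbf X$ to the faces down and up to consecutive points of the grid
$$\{0\}\cup\{(1+p^{-2})^i/(np^2):i\ge0\}.$$
After intersecting with the unit cube, we obtain $A^-\subset A\subset A^+$ with $|A^+\setminus A^-|\le|A^+|/p+2/(np)$. At most $p^3$ grid values are needed, so there are at most $p^{8d}$ pairs $(A^-,A^+)$.

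By Bernstein's inequality, with probability tending to one, the quantities $N(A^+)$, $N(A^+\setminus A^-)$ and $\Sigma(A^+)$ are all within $C(\sqrt{n|A^+|d\log p}+d\log p)$ of their means. We have $|m_{A^+}|\le\beta$ by (H1), and $d\log p=o(N_0)$. Hence every such box with $N(A)\ge N_0$ satisfies $|\bar Y_A|\le\beta+o(1)$.

With probability tending to one, the first irregular cell of $P$, if there is one, thus contains fewer than $N_0$ observations. At most $N_0/\ell=o(p)$ further cuts are possible, so $P$ cuts $o(p)$ coordinates in all. $\square$

### 5.3. Proof of Proposition 2

Here $\log n\ge\sqrt p$, so every fixed power of $p$ is $n^{o(1)}$.

**Empirical and theoretical scores.** Let $\Omega$ be the event that every box $B$ satisfies
$$\big|N(B)-n|B|\big|+\big|\Sigma(B)-n|B|m_B\big|\le p^3\big(1+\sqrt{n|B|}\big).\tag{5}$$
There are $e^{O(p^2)}$ boxes with corners on the grid of mesh $1/(np)$. Every box lies between two of them whose volumes differ by $O(1/n)$. Bernstein's inequality therefore gives $\mathbb P[\Omega^c]\le e^{-p}$. On $\Omega$, a box with at least $\ell$ observations satisfies
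$$|B|\ge n^{-3/4}/2,\qquad \frac{N(B)}{n|B|}=1+O(n^{-1/9}),\qquad|\bar Y_B-m_B|\le \frac{Cp^3}{\sqrt{n|B|}}.\tag{6}$$

For a cut of $A$ into a slab $B$ and its sibling $B'$, define
$$\psi=\sqrt{\frac{|B||B'|}{|A|}}\Big(\frac{\mathbf 1_B}{|B|}-\frac{\mathbf 1_{B'}}{|B'|}\Big),\qquad S^\star=\sqrt n\,\Big|\int m\psi\Big| .$$
The number $S^\star$ is the theoretical score. By (6), every admissible cut satisfies, on $\Omega$,
$$S=(1+o(1))S^\star+O(p^3).\tag{7}$$
We also set $Z(g)=n^{-1/2}\sum_{i}\big(Y_ig(\mathbf X_i)-\int mg\big)$.

For $j=1,2$, let $b_j(A)$ be the mean of $\chi(\mathbf x^{(j)})$ on $A$, so that $m_A=\mu b_1b_2$. Put $w=n^{-1/10}$. We use the following terms.

- A cell is *quiet* if $\sqrt{n|A|}\max(|b_1|,|b_2|)<p^4$.
- A cell is *blind* if it and all its ancestors are quiet and have volume at least $n^{-1/4}$.
- A cut is *long* if it is along coordinate 1 or 2 and both children have relative volume larger than $w$.

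The root is blind, and in a blind cell $|b_1|,|b_2|\le n^{-1/3}$. After a long cut of a blind cell along $j$, both children have $|b_j|\ge w/2$ and volume at least $wn^{-1/4}$. Hence *neither child is quiet*.

On $\Omega$, an admissible cut of a blind cell that is not long satisfies
$$S=(1+o(1))|Z(\psi)|+o(1).\tag{8}$$
Indeed, $S^\star$ is zero along coordinates $j\ge3$, and is at most $2p^4\sqrt w$ otherwise. Moreover, replacing $\bar Y_B$ by $\Sigma(B)/(n|B|)$, and likewise for $B'$, changes the score by $O(p^3(|\bar Y_B|+|\bar Y_{B'}|))$. This is $o(1)$ by (6), since $|m_B|,|m_{B'}|\le n^{-1/3}$.

We need three lemmas. The first is proved in Section 5.6. It holds uniformly over recursive partitions, however they are chosen.

**Lemma 2.** *There is a sequence $e_p\to0$ such that the following holds with probability tending to one. Let $\mathcal T$ be any recursive partition of a box $A$ by axis-parallel cuts $v$, with slabs $B_v$, and put $u_0=p^{-25}|A|$. Suppose that all cells have volume at least $n^{-4/5}$, that all cells which are cut have volume at least $u_0$, and that*
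$$\sum_v\min(|B_v|,u_0)\ge p^{-15}|A|.\tag{9}$$
*Let $q=1$ if all cuts have the same direction, and $q=p$ otherwise. Then some cut satisfies $Z(\psi_v)^2\le2\log q+e_p\log p$.*

Write $S(A)$ for the score of the cut selected in $A$, and put
$$\lambda_-^2=\tfrac12\log p,\qquad\lambda_+^2=(2+\varepsilon/2)\log p,\qquad K=\Big\lfloor\frac{\log n}{400\log p}\Big\rfloor .$$

**Lemma 3.** *Each of the following events has probability tending to zero.*

(i) *The path of $\mathbf X$ contains a blind cell with $S(A)\le\lambda_-$.*

(ii) *The path of $\mathbf X$ contains $K$ blind cells with $S(A)\le\lambda_+$, each having at most $p^{-10}$ times the volume of the previous one.*

*Proof.* Let $(\lambda,K')$ be $(\lambda_-,1)$ in case (i) and $(\lambda_+,K)$ in case (ii). Define an auxiliary path by forbidding long cuts along coordinate 1 and stopping at the first cell that is not blind. Let $A^1$ be its first blind cell whose best permitted score is at most $\lambda$. Let $A^{k+1}$ be the first later such cell with volume at most $p^{-10}|A^k|$.

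The true path shares all its blind cells with the auxiliary path. The two selected cuts agree in all these cells, except possibly the last. Consequently, on the event under study, $A^1,\dots,A^{K'}$ exist and *all* their admissible cuts have score at most $\lambda$. For the last blind cell of the true path, note that it can equal some $A^k$, $k\le K'$, only if it is one of the cells in the statement.

We now describe the information used by the auxiliary path. Reveal $\mathbf X$, the randomization, the responses, all covariates but the first, and the signs $\chi(\mathbf X_i^{(1)})$. In a blind cell with first side $[x_-,x_+)$, also reveal the first coordinates that lie in the margins
$$[x_-,\ x_-+5w(\tfrac12-x_-)]\qquad\text{and}\qquad[x_+-5w(x_+-\tfrac12),\ x_+].$$
Each margin has length at least $2w(x_+-x_-)$, so this determines all permitted cuts and their scores. The inner endpoints of the margins move only inward along the path.

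Let $\mathcal F_k$ consist of the information revealed up to $A^k$, together with the first coordinates of all observations outside $A^k$. Given $\mathcal F_k$, the unrevealed first coordinates in the left half of $A^k$ are independent and uniform between the margin and $1/2$.

In $A^k$, put $J=\lfloor\log n/(20\log p)\rfloor$ and
$$B_i=A^k\cap\{\mathbf x^{(1)}<x_-+5wp^i(\tfrac12-x_-)\}\quad(0\le i\le J),\qquad R_i=B_i\setminus B_{i-1}\quad(1\le i\le J).$$
Let $E_k$ be the event that $A^k$ exists and $|\Sigma(R_i)|\le(\lambda+3)\sqrt{n|R_i|}$ for all $i$.

Reveal the contents of $R_1,R_2,\dots$ in turn. Before step $i$, we know the observations of the box $H_i=(A^k\setminus B_{i-1})\cap\{\mathbf x^{(1)}<1/2\}$. Each falls in $R_i$ independently, with probability $|R_i|/|H_i|=O(n^{-1/20})$. If $H_i$ violates (5), then $\Omega$ fails. Otherwise $|\Sigma(H_i)|\le3p^4\sqrt{n|H_i|}$, because $A^k$ is quiet. The conditional mean of $\Sigma(R_i)$ is then $o(\sqrt{n|R_i|})$, and its variance is $(1+o(1))n|R_i|$. By (1),
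$$\mathbb P[E_k\cap\Omega\,|\,\mathcal F_k]\le(1-\pi)^J,\qquad\pi=e^{-(1+o(1))\lambda^2/2}.\tag{10}$$

It remains to combine these bounds. On $\Omega$, the split that separates $B_i$ from the rest of $A^k$ is admissible. The average response on the rest is $O(p^4/\sqrt{n|A^k|})$, so its score is
$$(1+O(n^{-1/20}))\,|\Sigma(B_i)|/\sqrt{n|B_i|}+o(1).$$
If all these scores are at most $\lambda$, then $|\Sigma(R_i)|\le(\lambda+1)\sqrt{n|R_i|}$ for all $i$.

Next, $|R_i\cap A^{k+1}|\le2p^{-10}|R_i|$. This is clear if the first side of $A^{k+1}$ is at least half as long as that of $A^k$. Otherwise the intersection is empty, since both sides are almost centered at $1/2$. As $A^{k+1}$ is quiet, (5) gives $|\Sigma(R_i\cap A^{k+1})|\le\sqrt{n|R_i|}$.

Let $E'_k$ be the event that $A^{k+1}$ exists and $|\Sigma(R_i\setminus A^{k+1})|\le(\lambda+2)\sqrt{n|R_i|}$ for all $i$. Then $E_k'\in\mathcal F_{k+1}$ and $E'_k\cap\Omega\subset E_k$. On $\Omega$, the event under study implies $E'_1\cap\dots\cap E'_{K'-1}\cap E_{K'}$. By successive conditioning and (10), its probability is at most
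$$(1-\pi)^{JK'}+K'e^{-p}.$$
In case (i), $\pi\ge p^{-1/3}$ and $J\ge p^{1/2}$. In case (ii), $\pi\ge p^{-1-\varepsilon/2}$ and $JK\ge p^{1+\varepsilon}$. Both bounds tend to zero. $\square$

On $\Omega$, a blind cell is never a leaf. Let $A^\dagger$ be the first cell on the path of $\mathbf X$ that is not blind.

**Lemma 4.** *With probability tending to one, $A^\dagger$ is not quiet and $|A^\dagger|\ge n^{-1/3}$.*

*Proof.* Fix a tree for which $\Omega$ and the conclusion of Lemma 2 hold. We first exclude two sets of query points of small volume.

*Thin slabs.* Call a slab thin if its relative volume is less than $p^{-25}$. Let $\mathcal A$ be the family of blind cells which, together with all their ancestors, have $S(A)>\lambda_-$. We show that the thin slabs cut from cells of $\mathcal A$ have total volume $o(1)$.

Put $\delta=p^{-10}$ and classify the cells of $\mathcal A$ by $\lfloor\delta^{-1}\log(1/|A|)\rfloor$. There are at most $p^{11}$ classes. Each class is a union of chains in which every cell is the larger child of the previous one, and the top cells of these chains are disjoint.

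Consider a chain with top $A$, and leave aside the cut of its last cell. The other cuts are not long, and their slabs have total volume at most $\delta|A|$. Suppose that their thin slabs along some coordinate $j$ have total volume at least $p^{-15}|A|$. Apply to $A$ only the cuts of the chain along $j$. The resulting partition satisfies the conditions of Lemma 2 with $q=1$. So one of its cuts, with slab $\tilde B$ and function $\tilde\psi$, has $Z(\tilde\psi)^2=o(\log p)$.

Let $B\subset\tilde B$ and $\psi$ belong to the corresponding true cut. The set $\tilde B\setminus B$ is a union of at most $2p$ disjoint boxes, of total volume at most $\delta|\tilde B|$. Since $p^3\sqrt{p\delta}\to0$, inequality (5) gives
$$Z(\psi)=\frac{Z(\mathbf 1_B)}{\sqrt{|B|}}+o(1)=\frac{Z(\mathbf 1_{\tilde B})}{\sqrt{|\tilde B|}}+o(1)=Z(\tilde\psi)+o(1).$$
By (8), the true cut has score less than $\lambda_-$, a contradiction. Summing over coordinates, chains and classes, and restoring the last cuts, the thin slabs have total volume at most $p^{11}(p^{-14}+p^{-25})=o(1)$.

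*Stretches of high scores.* For a blind cell $A$, put $u_0=p^{-25}|A|$. Let $\mathcal T_A$ be the subtree rooted at $A$ in which a cell is cut only if it is blind, has volume at least $u_0$, has score above $\lambda_+$, and its cut is not long. By (8) and Lemma 2, inequality (9) fails for $\mathcal T_A$.

Call a leaf of $\mathcal T_A$ small if its volume is less than $u_0$. If a small leaf is not a slab, go up from it through larger children until reaching a slab or the root. The cell reached has volume at least $u_0$, and distinct leaves give distinct cells. The small leaves thus have total volume at most
$$\sum_v\min(|B_v|,u_0)+u_0\le2p^{-15}|A| .$$
For each $0\le k<K$, apply this to the maximal blind cells of volume at most $p^{-100k}$, which are disjoint. All the resulting small leaves have total volume at most $2Kp^{-15}=o(1)$.

*Conclusion.* With probability tending to one, $\mathbf X$ avoids these thin slabs and small leaves, and neither event of Lemma 3 occurs. All blind cells of its path then lie in $\mathcal A$. So each step up to $A^\dagger$ divides the volume by at most $p^{25}$, and $|A^\dagger|\ge p^{-25}n^{-1/4}\ge n^{-1/3}$.

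Suppose that $A^\dagger$ is quiet. Then $|A^\dagger|<n^{-1/4}\le p^{-100K}$, and no earlier cut on the path is long. For $k<K$, the first cell $A$ of the path with volume at most $p^{-100k}$ has volume at least $p^{-100k-25}$, so it is blind. The leaf of $\mathcal T_A$ containing $\mathbf X$ is not small, so its volume lies in $[p^{-100k-50},p^{-100k}]$. It is blind and its cut is not long. Being a leaf of $\mathcal T_A$, it must have score at most $\lambda_+$. These $K$ cells realize event (ii) of Lemma 3, a contradiction. $\square$

**Variation within the cell.** Work on $\Omega$ and fix $\eta\in(0,1/2)$. Let $A$ be a cell that is not quiet, with $|A|\ge n^{-1/2}$ and $\min(b_1^2,b_2^2)\le1-\eta$. We claim that, uniformly in $A$, the selected cut is along a coordinate $j\in\{1,2\}$ with $1-b_j^2\ge\eta/2$, and that both children have $b_j^2=1-o(1)$ and volume at least $\eta|A|/10$.

Suppose that $|b_2|\le|b_1|$, the other case being symmetric. For a cut along coordinate 2,
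$$(S^\star)^2=\mu^2n|A|\,b_1^2\,v_2,$$
where $v_2\le1-b_2^2$ is the part of the variance of $\chi(\mathbf x^{(2)})$ explained by the cut. The symmetric formula holds along coordinate 1, and $S^\star=0$ along the others. The largest theoretical score is thus attained along coordinate 2 at $1/2$. That split is admissible, and has $S^\star\ge\mu\sqrt\eta\,p^4$.

By (7), the selected cut attains a fraction $1-o(1)$ of this maximum. It is therefore along some $j\in\{1,2\}$, and in both cases
$$1-b_j^2\ge v_j\ge(1-o(1))(1-b_2^2)\ge(1-o(1))(1-b_j^2).$$
So $1-b_j^2\ge\eta/2$, and the point $1/2$ divides the $j$th side into parts of relative length at least $\eta/8$. If the threshold is at relative distance $y$ from $1/2$, the unexplained variance is $4ay/(a+y)$, where $a$ is one of these two lengths. This variance is $o(1)$, so $y=o(1)$, and the claim follows.

On the event of Lemma 4, the claim applies to $A^\dagger$, because one of $b_1,b_2$ is inherited from its blind parent. Its children have $b_j^2=1-o(1)$ and are not quiet. Let $j'$ be the other element of $\{1,2\}$, and recall that
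$$\Delta(m,A)=\mu^2(1-b_1^2b_2^2).$$
If $b_{j'}^2>1-\eta$, both children have $\Delta\le\eta+o(1)$. Otherwise the claim applies to each child. The next cuts must then be along $j'$, and all four grandchildren have $\Delta=o(1)$.

Refining a partition cannot increase the average of $\Delta$. Hence $\limsup\mathbb E[\Delta(m,A_n(\mathbf X))]\le\eta$, and $\eta$ is arbitrary. $\square$

### 5.4. Proof of Theorem 1

Let $m_1=m-m_0$. This function has conditional mean zero given the coordinates outside $\mathcal H$. It is thus orthogonal to $m_0$, and integrates to zero on every cell that restricts no hidden coordinate. Tree predictions lie in $[-1,1]$, and pruning only removes cuts. Proposition 1 therefore gives $\mathbb E[m_n(\mathbf X)m_1(\mathbf X)]\to0$, whatever the number of trees. Finally,
$$\mathbb E[m_n(\mathbf X)-m(\mathbf X)]^2=\mathbb E[m_n(\mathbf X)-m_0(\mathbf X)]^2+\mathbb E[m_1^2(\mathbf X)]-2\,\mathbb E[m_n(\mathbf X)m_1(\mathbf X)],$$
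and the right-hand side is at least $\mathbb E[m_1^2(\mathbf X)]-o(1)$. $\square$

### 5.5. Proof of Theorem 2

By Jensen's inequality, it is enough to treat one tree. Its risk is
$$\mathbb E[\Delta(m,A_n(\mathbf X))]+\mathbb E\big[\bar Y_{A_n(\mathbf X)}-m_{A_n(\mathbf X)}\big]^2 .$$

*Approximation error.* The first term tends to zero by Proposition 2.

*Estimation error.* Every leaf contains at least $\ell$ observations. By (6), the second term is at most $Cp^6n^{-1/4}+4e^{-p}$, which tends to zero. $\square$

### 5.6. Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* For a set of the family, let $N^\pm$ be the two class counts and $F^\pm$ the empirical distribution functions of the $U_i$ within each class. Let $F$ be the pooled one. By the symmetry of mutual information,
$$G=\sum_\pm N^\pm\mathrm{kl}(F^\pm(z),F(z))\le\sum_\pm N^\pm\mathrm{kl}(F^\pm(z),z)=:G^++G^- .$$
The processes $G^+$ and $G^-$, which are those of Berk and Jones (1979), are independent. By symmetry and a union bound over $O(\Lambda/\delta)$ intervals, it suffices to prove that $\mathbb E[e^{\alpha\sup G^+}]\le C$. Here the supremum is over the family and over $z_0\le z\le\min((1+\delta)z_0,1/2)$, for a fixed $z_0$.

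With $\varphi(u)=(1+u)\log(1+u)-u$, we have, for $0\le r\le1/z$,
$$\mathrm{kl}(rz,z)=z\,\varphi(r-1)+(1-z)\,\varphi\Big(\frac{(1-r)z}{1-z}\Big).$$
The last argument lies in $[-1,1]$, where $\varphi(u)/u^2$ is continuous and positive. Hence $\mathrm{kl}(rz,z)\le(1+\delta')\,\mathrm{kl}(rz_0,z_0)$, where $\delta'\to0$ as $\delta\to0$, uniformly in $r$ and $z_0$. Choose $\delta$ so that $\alpha':=\alpha(1+\delta)(1+\delta')<1$.

Enumerate the positive class so that the nested sets are initial segments. Let $k_0$ be the smallest size and $F_k$ the empirical distribution function of the first $k$ variables. Then
$$e^{\alpha G^+}\le\Psi\big(F_k(z)/z\big)^2,\qquad\Psi(r)=\exp\big(\alpha'k_0\,\mathrm{kl}(rz_0,z_0)/2\big).$$
The function $\Psi$ is convex, and $F_k(z)/z$ is a reverse martingale in each of $k$ and $z$. Apply Doob's $L^2$ inequality in $k$ to the reverse submartingale $\sup_z\Psi(F_k(z)/z)$, and then apply it in $z$. This gives
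$$\mathbb E[e^{\alpha\sup G^+}]\le16\,\mathbb E\big[e^{\alpha'k_0\mathrm{kl}(F_{k_0}(z_0),z_0)}\big].$$
The right-hand side is bounded, by Chernoff's inequality $\mathbb P[k_0\mathrm{kl}(F_{k_0}(z_0),z_0)\ge x]\le2e^{-x}$. $\square$

*Proof of Lemma 2.* We bound the average of $|Z(\psi_v)|$ over the cuts whose slabs exceed a well-chosen volume. The bound is obtained by chaining over rounded versions of $\mathcal T$.

*Choice of the scale.* Put $\gamma=(\log p)^{-1/2}$ and $r(u)=\#\{v:|B_v|\ge u\}$. Let $u_\star$ maximize $r(u)u^\gamma$ over the integer powers of 2, and put $r=r(u_\star)$. Then $n^{-4/5}/2\le u_\star\le|A|$, $r\le n$, and
$$r(u)\le r\,(2u_\star/u)^\gamma\qquad\text{for all }u>0.\tag{11}$$
The left-hand side of (9) is $\int_0^{u_0}r(u)\,du\le2ru_0(2p^{25})^\gamma$. Hence $r\ge p^9$.

Let $g=\sum_{|B_v|\ge u_\star}\pm\psi_v$, with signs chosen so that $Z(g)=\sum_{|B_v|\ge u_\star}|Z(\psi_v)|$. The $\psi_v$ are orthonormal, so $\|g\|_2^2=r$. Moreover,
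$$\|g\|_\infty\le\Gamma:=40\,u_\star^{-1/2}\log p.$$
To see this, fix a point and write $A_v$ for the cell cut by $v$. The successive slabs containing the point at least halve in volume, so they contribute at most $4u_\star^{-1/2}$. Each other cut on its path contributes at most $\sqrt2\,u_\star^{-1/2}|B_v|/|A_v|$, and these ratios sum to at most $\log(2p^{25})$.

*Rounding.* Put $\rho_k=2^{-k}(\log p)^{-6}$ and $r_k=r(2/\rho_k)^\gamma$ for $0\le k\le k_1$, where $k_1$ is the first index with $\rho_{k_1}\le n^{-2}$. Note that $r_0=(1+o(1))r$ and $r_{k_1}=rn^{o(1)}$. Let $A^\circ$ be the largest box in $A$ with corners on the grid of mesh $n^{-4}$.

Fix $k$ and put $u=\rho_ku_\star$. Delete each cut with $|B_v|<u$, together with the subtree in its slab. By (11), at most $r_k$ cuts remain, and the deleted slabs have total volume at most $\int_0^ur(y)\,dy\le2r_ku$.

Apply the remaining cuts from the top down, starting from $A^\circ$. At each cut, take the part of the current box on the side of the slab, and move the threshold so as to round its volume down to a multiple $i_vu$ of $u$. Call the resulting box $\hat B_v$; it may be empty. This defines a partition $\mathcal T_k$.

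Let $\mathcal U_k$ be the union of $A\setminus A^\circ$, the deleted slabs and the regions swept by the thresholds. Then $|\mathcal U_k|\le4r_ku$, and a point of $A\setminus\mathcal U_k$ reaches corresponding leaves in $\mathcal T$ and $\mathcal T_k$. On each leaf of $\mathcal T_k$, let $g_k$ take the value of $g$ on the corresponding leaf of $\mathcal T$, and set $g_k=0$ outside $A^\circ$. Then
$$\|g_k\|_\infty\le\Gamma,\qquad\|g-g_k\|_2^2\le4\Gamma^2|\mathcal U_k|\le C(\log p)^2\rho_kr_k.\tag{12}$$

*Counting.* Since $i_vu\le|B_v|+|\hat B_v\cap\mathcal U_k|$ and $|B_v|\ge u$,
$$\sum_v\log(1+i_v)\le\sum_v\log\frac{2|B_v|}{u}+\int_{\mathcal U_k}\ \sum_{v:\,\mathbf x\in\hat B_v}\frac{d\mathbf x}{|B_v|}.$$
The first sum on the right is at most $r_k\log2+\int_u^\infty r(y)\,dy/y\le r_k(1+1/\gamma)$. In the integrand, successive volumes $|B_v|$ at least halve, so the integrand is at most $2/u$. Therefore $\sum_v\log(1+i_v)\le Cr_k/\gamma$.

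With $t$ cuts, there are at most $4^t$ tree shapes and $(2q)^t$ choices of directions and sides. There are at most $2^te^{2y}$ sequences $(i_v)$ with $\sum_v\log(1+i_v)\le y$, because $\sum_{i\ge0}(1+i)^{-2}\le2$. Fix $A^\circ,u_\star,r,k,q$, and the common direction if $q=1$. The number of possible $\mathcal T_k$ is then at most
$$\exp\big(r_k(\log q+C/\gamma)\big).\tag{13}$$
The parameters just fixed take $e^{O(p^2)}$ values, which is negligible because $r\ge p^9$.

*Chaining.* Let $\mathcal E$ be a fixed $D$-dimensional space of bounded functions. The unit ball of the norm $\max(\|f\|_2/\sigma,\|f\|_\infty/(2\Gamma))$ has a $(1/\log p)$-net with at most $(3\log p)^D$ elements. Apply Bernstein's inequality on this net and use the linearity of $Z$. With probability at least $1-(3\log p)^De^{-y}$, every $f$ in the ball satisfies
$$Z(f)\le(1-1/\log p)^{-1}\big(\sigma\sqrt{2y}+2\Gamma y/\sqrt n\big).\tag{14}$$

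We use (14) for $g_0$, with $\mathcal E$ spanned by the indicators of the leaves of $\mathcal T_0$. By (12) and (13), we may take
$$\sigma=(1+o(1))\sqrt r,\qquad y=r_0(\log q+C/\gamma).$$
We use it for $g_k-g_{k-1}$, with $\mathcal E$ spanned by the indicators of the leaves of $\mathcal T_k$ and of $\mathcal T_{k-1}$, and
$$\sigma=C\sqrt{\rho_kr_k}\,\log p,\qquad y=Cr_k\log p .$$
For $C$ large enough, a union bound shows that all these inequalities hold together with probability tending to one.

Since $\Gamma/\sqrt n\le n^{-1/10+o(1)}$, the terms $2\Gamma y/\sqrt n$ sum to $o(r)$. The other terms coming from the increments sum to at most
$$Cr(\log p)^{3/2}\sum_{k\ge1}\rho_k^{1/2-\gamma}\le Cr(\log p)^{3/2}\rho_0^{1/3}=o(r).$$
At stage $k_1$ no cut is deleted, and $\mathcal U_{k_1}$ is a union of at most $2r_{k_1}$ boxes of volume at most $n^{-2}$. On $\Omega$, each contains at most $3p^3$ observations, so $|Z(g-g_{k_1})|\le C\Gamma r_{k_1}p^3/\sqrt n=o(r)$. Altogether,
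$$\min_v|Z(\psi_v)|\le\frac{Z(g)}r\le(1+o(1))\sqrt{2\log q+C\sqrt{\log p}}+o(1),$$
uniformly in $\mathcal T$. $\square$
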